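\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\size}{\mathbf{size}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Simplex Hilbert transforms on Cantor groups]{Simplex Hilbert transforms on Cantor groups: two general functions and polynomial factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove $L^q$ bounds for the Cantor group model of the simplex Hilbert transform in every dimension, when two functions are arbitrary and the product of the others is fiberwise a function of $m$ polynomials. The polynomials have degree at most two, or degree less than the characteristic. The constant is polynomial in $m$ and independent of the number of scales. The main step is a Carleson theorem for the infinite-dimensional family of all polynomial phases in the digits.
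\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
The simplex Hilbert transform of dimension $n$ is the form
\begin{equation}\label{eq:real}
\mathrm{p.v.}\int_{\R^{n+1}}\prod_{i=0}^nF_i(x)\,\frac{dx}{x_0+\dots+x_n},
\end{equation}
where $F_i$ does not depend on $x_i$. It is conjectured to satisfy H\"older-type estimates. Kova\v{c}, Thiele and Zorin-Kranich \cite{KTZ} bounded a dyadic model with $n=2$ when one function has a special form. They also showed that \eqref{eq:real} encodes the polynomial Carleson operator, and asked which cases in higher dimensions can be resolved. The subsequent progress closest to this paper is as follows.
\begin{enumerate}
\item For $n=2$, the form and its dyadic model are bounded on $L^3\times L^3\times L^3$ by recent preprints of OpenAI \cite{O1,O2}. Another preprint \cite{O3} bounds the trilinear Hilbert transform, a special case of $n=3$.
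\item For general $n$, the truncation to $N$ scales has norm $o(N)$ by Zorin-Kranich \cite{ZK1}, following Tao \cite{Tao}. Durcik, Kova\v{c} and Thiele \cite{DKT} improved this to $O(N^{1-2^{1-n}})$.
\item Lie \cite{Lie} bounded the polynomial Carleson operator on $\R$. Extensions are due to Zorin-Kranich \cite{ZK2} and to Becker, van Doorn, Jamneshan, Srivastava and Thiele \cite{BDJST}; see \cite{BJT} for variational estimates and \cite{Kr} for discrete phases without linear terms.
\end{enumerate}

In a Cantor group model the conjecture demands more than a copy of Lie's theorem. The simplex form of dimension $d+1$ encodes maximal modulation by \emph{all} polynomials of degree $d$ in the digits (Appendix~\ref{app:enc}). These are the characters of higher order Fourier analysis.

For $d=1$ the resulting operator is classical \cite{Bil,HT}. For $d\ge2$ both geometric properties behind the results in (3) fail. There is no doubling: a phase on an interval has an unbounded number of extensions to the parent interval. There is no decay: the phase of $\ell\ell'$ has the same nonzero mean for every pair of independent linear forms $\ell,\ell'$. I know of no earlier bound for this operator that is uniform in the number of scales.

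We prove such a bound. We also allow modulation by an arbitrary bounded function of $m$ polynomials, that is, by any function measurable with respect to a polynomial factor of complexity $m$. Fourier expansion would cost a factor exponential in $m$; our loss is polynomial. This gives estimates for the simplex form in every dimension.

The paper falls short of the full conjecture. It proves no bound for $n+1$ arbitrary functions with $n\ge3$, and no new estimate for the real form \eqref{eq:real}.

\subsection{Notation}
Fix a prime $p$ and a degree $d\ge1$ such that
\begin{equation}\label{eq:pd}
d<p\qquad\text{or}\qquad d=2.
\end{equation}
Let $X=\F_p^N$ with the uniform probability measure. This is the unit interval of the field $\F_p((1/t))$ at resolution $p^{-N}$. No constant below depends on $N$. Put $e(a)=\exp(2\pi ia/p)$.

An \emph{interval} of generation $k$ is a subset of $X$ obtained by fixing the first $k$ digits, and $I_k(x)$ is the one containing $x$. We write $\av{\varphi}_I$ for the average over $I$, $\E_k\varphi(x)=\av{\varphi}_{I_k(x)}$, and $\cM\varphi=\max_k\E_k|\varphi|$. For an interval $I$ of generation $k<N$ and $c\in\F_p^\times$, the Haar function is $h_{I,c}(y)=1_I(y)e(cy^{(k+1)})$, where $y^{(j)}$ is the $j$-th digit of $y$.

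Let $\cP_s$ be the space of functions $X\to\F_p$ given by polynomials of degree at most $s$ in the digits. A function has \emph{complexity at most $m$} if it equals $\Psi(R)$ for some $R\in\cP_d^m$ and some $\Psi\colon\F_p^m\to\mathbb{C}$.

The model of \eqref{eq:real} is
\begin{equation}\label{eq:model}
\Lambda^\epsilon(F_0,\dots,F_n)=\sum_{\vec I}\sum_{c\in\F_p^\times}\frac{\epsilon_{\vec I,c}}{|I_0|}\int_{X^{n+1}}\prod_{i=0}^nh_{I_i,c}(x_i)F_i(x)\,dx.
\end{equation}
Here $F_i$ does not depend on $x_i$, and $|\epsilon_{\vec I,c}|\le1$. The sum is over tuples of intervals of a common generation $k<N$ with $0\in I_0+\dots+I_n$. For $p=n=2$ this is the form studied in \cite{KTZ}.

\begin{theorem}\label{thm:simplex}
Let $n\ge2$ and $m\ge1$. Suppose that for every choice of $x_0,x_2,\dots,x_n$ the function $x_1\mapsto F_2\cdots F_n$ has complexity at most $m$. Put $F_i^*=\max_{x_1}|F_i|$. If $1<q_0<\infty$, $1<q_1,\dots,q_n\le\infty$ and $\sum_i1/q_i=1$, then
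\[
|\Lambda^\epsilon(F_0,\dots,F_n)|\lesssim m^C\|F_0\|_{q_0}\|F_1\|_{q_1}\prod_{i=2}^n\|F_i^*\|_{q_i}.
\]
The constants depend only on $p$, $d$ and $q_0$.
\end{theorem}

In particular one may take $F_i=u_ie(P_i)$ for $i\ge2$, where $u_i$ is independent of $x_1$ and $P_i$ is a polynomial of degree at most $d$ in $x_1$, with coefficients that are arbitrary functions of the remaining variables of $F_i$. Then $m=1$ and $F_i^*=|F_i|$. For $d=1$ these are the fiberwise characters of \cite{KTZ}.

Theorem~\ref{thm:simplex} follows from a maximal estimate. Given coefficients $|\epsilon_{I,c}|\le1$, put
\[
D_k\varphi(x)=\sum_{c\in\F_p^\times}\epsilon_{I,c}\av{\varphi\,\overline{h_{I,c}}}_I\,h_{I,c}(x),\qquad I=I_k(x),\quad 0\le k<N.
\]
We call $k$ a \emph{scale}, and a set $S=[a,b)$ of consecutive scales a \emph{range}. Fix $2<r<\infty$ and define
\[
V_S\varphi(x)=\max_{a\le k_0<\dots<k_J\le b}\Big(\sum_{j=1}^J\Big|\sum_{k_{j-1}\le k<k_j}D_k\varphi(x)\Big|^r\Big)^{1/r},\qquad V=V_{[0,N)}.
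\]
Our maximal operator is
\[
\cC_mf(x)=\sup\big\{V(fv)(x): |v|\le1,\ v\text{ has complexity at most }m\big\}.
\]
A family of intervals is \emph{sparse} if its members $I$ contain pairwise disjoint subsets of measure at least $|I|/2$.

\begin{theorem}\label{thm:carleson}
Let $1<q<\infty$. For every $f$ there is a sparse family $\mathcal S$ such that
\begin{equation}\label{eq:sparse}
\cC_mf\lesssim m^C\sum_{I\in\mathcal S}\av{|f|^q}_I^{1/q}1_I.
\end{equation}
Moreover $\|\cC_mf\|_q\lesssim m^C\|f\|_q$. The constants depend only on $p,d,q,r$.
\end{theorem}

At least linear growth in $m$ is necessary (Appendix~\ref{app:growth}). Restriction \eqref{eq:pd} is used only in Lemma~\ref{lem:rank}. The case $p=d=2$ belongs to the dyadic tetrahedral form.

The proof follows the exceptional set method of Carleson \cite{Car}. At size $\lambda$, an exponential tail estimate (Section~\ref{sec:tree}) lets us take a union bound over $\exp(\log^C(1/\lambda))$ modulations. The new step (Section~\ref{sec:select}) shows that this many modulations suffice, although the family of phases is infinite-dimensional. We keep the combinations of polynomials that a given function can detect and replace the others by independent noise. This is in the spirit of the regularization of polynomial factors by Green and Tao \cite{GT}, but it takes only one step per degree. Section~\ref{sec:range} passes from bounded functions to $L^q$.

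Until Section~\ref{sec:range}, the letter $C$ and all implied constants depend only on $p,d,r$ and may change from line to line.

\section{Tiles and models}
\subsection{Size}
For a nonterminal interval $I$ let $[\varphi]_I$ be the maximum of $|\av{\varphi}_J|$ over the $p$ children $J$ of $I$. Then
\begin{equation}\label{eq:step}
|D_k\varphi(x)|\le p\,[\varphi]_{I_k(x)},\qquad |D_k\varphi(x)|\le p\,\av{|\varphi|}_{I_k(x)}.
\end{equation}
The quantity $V_S\varphi(x)$ is a seminorm in $\varphi$. It increases with $S$, and it is subadditive when $S$ is cut into smaller ranges. We also use the seminorm
\[
\|\varphi\|_{x,S}=V_S\varphi(x)+\max_{k\in S}[\varphi]_{I_k(x)}.
\]
For $S=[a,b)$ it depends only on the restriction of $\varphi$ to $I_a(x)$.

Let $1\le s\le d$. A \emph{tile} is a pair $(I,P)$ with $P\in\cP_s$. Its size with respect to $f$ is
\[
\size_s(f,I,P)=\max\big\{|\av{fe(P')}_{I'}|: I'\supseteq I,\ P'\in\cP_s,\ P'-P\text{ is constant on }I\big\}.
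\]
When $s$ is understood we abbreviate
\[
\sigma_k(f,x,P)=\size_s(f,I_{k+1}(x),P).
\]
This is nondecreasing in $k$. Moreover,
\begin{equation}\label{eq:size}
[fe(P)]_{I_k(x)}\le p\,\sigma_k(f,x,P).
\end{equation}
Indeed, the average of $fe(P)$ over a child of $I_k(x)$ is a sum, with unimodular coefficients, of the $p$ averages $\av{fe(P+cy^{(k+1)})}_{I_k(x)}$, $c\in\F_p$. Each $cy^{(k+1)}$ is constant on $I_{k+1}(x)$.

\begin{proposition}\label{prop:small}
Let $1\le s\le d$, $|f|\le1$, and $0<\lambda,\eta\le1$. Put $B=2+\log\frac1{\lambda\eta}$. There is a set $\Omega$ with $|\Omega|\le\eta$ such that
\[
V_S(fe(P))(x)\le\lambda B^C
\]
whenever $x\notin\Omega$, $P\in\cP_s$, and $S$ is a range on which $\sigma_k(f,x,P)\le\lambda$.
\end{proposition}

\subsection{Biased polynomials}
We use the following theorem of Janzer \cite{Jan} and Mili\'cevi\'c \cite{Mil}. Let $s\ge2$, and let $T(h_1,\dots,h_s)$ be a multilinear form on a finite-dimensional vector space over $\F_p$ with $\E\,e(T)\ge\delta>0$. Then $T$ is a sum of at most $C(1+\log\frac1\delta)^C$ products of two multilinear forms in complementary nonempty sets of the variables $h_i$. The constant depends only on $p$ and $s$.

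Define $\Gamma_\rho\colon\F_p^{2\rho+1}\to\F_p$ by $\Gamma_\rho(a,b,c)=a_1b_1+\dots+a_\rho b_\rho+c$.

\begin{lemma}\label{lem:rank}
Let $1\le s\le d$ and $0<\theta\le1$. There is $\rho\le C(1+\log\frac1\theta)^C$ with the following property. If $P\in\cP_s$ and $|\av{e(P)}_I|\ge\theta$, then $P=\Gamma_\rho(R)$ on $I$ for some $R\in\cP_{s-1}^{2\rho+1}$.
\end{lemma}
\begin{proof}
Regard $P$ as a polynomial in the digits that are free on $I$. Its $s$-fold additive derivative $T(h_1,\dots,h_s)$ is multilinear, and repeated Cauchy--Schwarz gives $\E\,e(T)\ge\theta^{2^s}$.

If $s=1$, then $T=0$ and $P$ is constant on $I$. If $2\le s<p$, the part of $P$ of degree $s$ is $T(y,\dots,y)/s!$, and the quoted theorem applies. If $s=p=2$, then $T$ is alternating and $\E\,e(T)=2^{-\operatorname{rank}T}$. A symplectic basis gives $\frac12\operatorname{rank}T$ pairs of linear forms such that $P-\sum\ell_j\ell_j'$ has vanishing second derivatives, and is therefore affine. In all cases we pad the representation with zeros.
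\end{proof}

\subsection{Models}
\begin{definition}
An \emph{$m$-model} $\nu$ assigns to each $y\in X$ a probability distribution $\nu(y,\cdot)$ on $\F_p^m$. For a function $\Psi$ on $\F_p^m$ we write $\nu\Psi(y)=\sum_\xi\nu(y,\xi)\Psi(\xi)$.
\end{definition}

The next proposition says that, when tested against a fixed family of functions, all tuples of polynomials are described by few models.

\begin{proposition}\label{prop:models}
Let $0\le s\le d$, $B\ge2$, and $1\le m\le B$. Let $\cF$ be a nonempty family of at most $e^B$ functions bounded by $1$. There are a set $\Omega$ with $|\Omega|\le e^{-B}$ and a family of at most $\exp(B^C)$ $m$-models with the following property.

Let $x\notin\Omega$ and $R\in\cP_s^m$. After deleting at most $B^C$ scales, the remaining scales can be split into at most $B^C$ ranges. For each of these ranges $S$ there is a model $\nu$ in the family such that
\begin{equation}\label{eq:approx}
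\|f\cdot(\Psi(R)-\nu\Psi)\|_{x,S}\le e^{-B}\qquad\text{for all }f\in\cF\text{ and all }|\Psi|\le1.
\end{equation}
\end{proposition}

For $s=0$ the tuple $R$ is constant, and the $p^m$ constant point masses serve as models. In Section~\ref{sec:select} we prove two implications for each $1\le s\le d$:
\begin{enumerate}
\item Proposition~\ref{prop:models} in degree $s-1$ implies Proposition~\ref{prop:small} in degree $s$.
\item These two statements together imply Proposition~\ref{prop:models} in degree $s$.
\end{enumerate}
Both propositions then follow by induction.

\section{Single tree estimates}\label{sec:tree}
L\'epingle's inequality \cite{Lep} says that the $r$-variation of a martingale starting at $0$ has $L^2$ norm at most $L=L(r)\ge1$ times that of its final value. The functions $D_k\varphi$ are martingale differences. On each interval of generation $k$, the $L^2$ norm of $D_k\varphi$ is at most that of $\E_{k+1}\varphi-\E_k\varphi$. Hence, for stopping times $\tau\le\tau'\le N$,
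\begin{equation}\label{eq:lep}
\E_\tau\big(V_{[\tau,\tau')}\varphi\big)^2\le L^2\,\E_\tau|\E_{\tau'}\varphi-\E_\tau\varphi|^2.
\end{equation}
Both lemmas in this section are arguments of John--Nirenberg type.

\begin{lemma}\label{lem:tree}
Let $|\varphi|\le1$, $\lambda>0$, and let $t\ge1$ be an integer. Outside a set of measure at most $2^{-t}\lambda^{-2}$ we have $V_S\varphi(x)\lesssim t\lambda$ for every range $S$ on which $[\varphi]_{I_k(x)}\le\lambda$.
\end{lemma}
\begin{proof}
Let $\tau_0=0$. Let $\tau_{j+1}$ be the least $k\le N$ with $V_{[\tau_j,k)}\varphi>3L\lambda$, or $\infty$ if there is none. By \eqref{eq:lep} and orthogonality of martingale increments,
\[
\sum_{j\ge1}|\{\tau_j<\infty\}|\le\lambda^{-2}.
\]

Call $I$ \emph{quiet} if $[\varphi]_I\le\lambda$. Call the $j$-th passage quiet if $\tau_{j+1}<\infty$ and $I_k(x)$ is quiet for all $\tau_j\le k<\tau_{j+1}$. This event is determined at time $\tau_{j+1}$.

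On $\{\tau_j<\infty\}$ let $\tau'$ be the first $k\ge\tau_j$ for which $I_k(x)$ is not quiet, or $N$ if there is none. Then $|\E_{\tau'}\varphi-\E_{\tau_j}\varphi|\le2\lambda$. A quiet passage forces $V_{[\tau_j,\tau')}\varphi>3L\lambda$. By \eqref{eq:lep}, its conditional probability at time $\tau_j$ is at most $4/9$. Thus the set where, for some $j\ge1$, the passages $j,\dots,j+t-1$ are all quiet has measure at most $2^{-t}\lambda^{-2}$.

Let $x$ lie outside this set, and let $S=[a,b)$ be as in the statement. At most $t$ of the times $\tau_j$ lie in $(a,b]$, so they cut $S$ into at most $t+1$ ranges. Each of these contributes at most $3L\lambda$ without its last scale. The last scale contributes at most $p\lambda$ by \eqref{eq:step}.
\end{proof}

\begin{lemma}\label{lem:onemodel}
Let $|f|\le1$, let $\nu$ be an $m$-model, let $0<\lambda\le1$, and let $t\ge1$ be an integer. Outside a set of measure at most $2^{-t}$, every $x$ with $\cM f(x)\le\lambda$ satisfies
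\[
\sup_{|\Psi|\le1}V(f\,\nu\Psi)(x)\lesssim t\lambda\big(m+\log\tfrac2\lambda\big).
\]
\end{lemma}
\begin{proof}
Let $I$ have generation $k$, let $|\varphi|\le1$, and put $\delta=\av{|\varphi|}_I$. We first show that
\begin{equation}\label{eq:llogl}
\av{V_{[k,N)}\varphi}_I\lesssim\delta\,(1+\log\tfrac1\delta).
\end{equation}
By \eqref{eq:lep}, the subset of $I$ where $V_{[k,N)}\varphi>u$ has relative measure $O(\delta/u^2)$. For $u\ge\delta$ it also has relative measure $O(\delta/u)$. To see this, replace $\varphi$ by its average on each maximal subinterval $J$ with $\av{|\varphi|}_J>u$. This does not change $V_{[k,N)}\varphi$ outside these intervals. The new function is bounded by $pu$ and has no larger $L^1$ norm, so \eqref{eq:lep} gives the claim. Integrating the two bounds in $u$ proves \eqref{eq:llogl}.

Put $\varphi_\xi=f\,\nu(\cdot,\xi)$ and $W_S=\sum_\xi V_S\varphi_\xi$. Then $\sum_\xi|\varphi_\xi|=|f|$, and $W_{[0,N)}$ dominates the supremum in the statement. There are $p^m$ values of $\xi$. By \eqref{eq:llogl} and concavity,
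\[
\av{W_{[k,N)}}_I\le A:=C\lambda\big(m+\log\tfrac2\lambda\big)\qquad\text{whenever }\av{|f|}_I\le\lambda.
\]

Let $\tau_0=0$, and let $\tau_{j+1}$ be the least $k$ with $W_{[\tau_j,k)}>2A$, or $\infty$ if there is none. Let $G_j$ be the set where $\tau_j<\infty$ and $\E_{\tau_i}|f|\le\lambda$ for all $i\le j$. Markov's inequality gives $|G_{j+1}|\le|G_j|/2$, so $|G_t|\le2^{-t}$.

If $x\notin G_t$ and $\cM f(x)\le\lambda$, then $\tau_t(x)=\infty$. A single scale contributes at most $p\lambda$ to $W$ by \eqref{eq:step}. Hence $W_{[0,N)}(x)\le t(2A+p\lambda)$.
\end{proof}

\section{Tree selection and induction on the degree}\label{sec:select}
\subsection{The selection algorithm}
\begin{lemma}\label{lem:select}
Let $1\le s\le d$ and $B\ge2$. There is $\rho\le B^C$ such that for every $|f|\le1$ there are a set $\Omega$ with $|\Omega|\le e^{-B}$ and functions $U_1,\dots,U_K\colon X\to\F_p$, where $K=\lceil2e^{3B}\rceil$, with the following property. If $I\not\subseteq\Omega$, $P\in\cP_s$, and $\size_s(f,I,P)>e^{-B}$, then
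\[
P=U_i+\Gamma_\rho(R)\quad\text{on }I
\]
for some $i$ and some $R\in\cP_{s-1}^{2\rho+1}$.
\end{lemma}
\begin{proof}
Put $\theta=1/(2K)$ and take $\rho$ from Lemma~\ref{lem:rank}. Run through the intervals $J$ in order of increasing generation. Call $Q\in\cP_s$ \emph{eligible} at $J$ if $|\av{fe(Q)}_J|>e^{-B}$, and $|\av{e(Q-Q')}_J|\le\theta$ for every previously selected tile $(J',Q')$ with $J'\supseteq J$. Keep selecting tiles $(J,Q)$ with $Q$ eligible as long as this is possible and fewer than $K$ selected tiles have intervals containing $J$.

Let $(J_l,Q_l)$ be the selected tiles and put $\Sigma=\sum_l|J_l|$. Choose unimodular $c_l$ so that $\psi_l=c_l1_{J_l}e(Q_l)$ satisfies $\int f\psi_l>e^{-B}|J_l|$. Each $J_l$ meets fewer than $K$ earlier selected intervals, counted with multiplicity, and is contained in them. Hence
\[
\Big\|\sum_l\psi_l\Big\|_2^2\le(1+2K\theta)\Sigma=2\Sigma.
\]
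Cauchy--Schwarz gives $e^{-B}\Sigma\le(2\Sigma)^{1/2}$, so $\Sigma\le2e^{2B}$. Therefore $\Omega=\{\sum_l1_{J_l}\ge K\}$ has measure at most $e^{-B}$.

Give a selected tile the index $i$ if exactly $i-1$ earlier tiles have intervals containing its interval. Tiles with the same index have disjoint intervals. Define $U_i=Q_l$ on $J_l$ for every tile of index $i$, and $U_i=0$ elsewhere.

Now let $(I,P)$ be as in the statement, and let $(I',P')$ attain its size. Since $I'\not\subseteq\Omega$, the selection at $I'$ stopped because no polynomial was eligible. So $|\av{e(P'-Q_l)}_{I'}|>\theta$ for some $l$ with $J_l\supseteq I'$. Apply Lemma~\ref{lem:rank} to $P'-Q_l$ on $I'$ and restrict to $I$. The constant $P-P'$ is absorbed in the last component of $R$.
\end{proof}

The $U_i$ are only piecewise polynomial. This is harmless, because Propositions~\ref{prop:small} and~\ref{prop:models} allow arbitrary bounded functions $f$.

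\subsection{From models to tiles of small size}
\begin{proof}[Proof of Proposition~\ref{prop:small} in degree $s$]
We assume Proposition~\ref{prop:models} in degree $s-1$.

It suffices to treat ranges on which
\begin{equation}\label{eq:level}
\lambda/2<\sigma_k(f,x,P)\le\lambda.
\end{equation}
Indeed, since $\sigma_k$ is monotone, a general range splits into ranges satisfying \eqref{eq:level} with $2^{-j}\lambda$ in place of $\lambda$, one for each $j\ge0$, and a range on which $\sigma_k=0$. The last contributes nothing by \eqref{eq:step} and \eqref{eq:size}. Use exceptional sets of measure $2^{-j-1}\eta$ and note that $\sum_j2^{-j}(B+2j+2)^C\lesssim B^C$.

Observe that $e^{-B}\le\min(\lambda/2,\eta/3)$. Apply Lemma~\ref{lem:select} to $f$. Then apply Proposition~\ref{prop:models} in degree $s-1$ with
\[
\cF=\{fe(U_i):i\le K\},\qquad m=2\rho+1,
\]
and with a parameter $B'$ satisfying $B\le B'\le B^C$, large enough for its hypotheses. Put $\Psi=e(\Gamma_\rho)$, and let $\Phi$ be the family of all functions $fe(U_i)\,\nu\Psi$, where $\nu$ runs over the resulting models. Then $|\Phi|\le\exp(B^C)$.

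Apply Lemma~\ref{lem:tree} to every member of $\Phi$, with threshold $(p+1)\lambda$. We can choose $t\le B^C$ so that $2^{-t}\lambda^{-2}|\Phi|\le e^{-B}$. The union $\Omega$ of all exceptional sets introduced so far has measure at most $3e^{-B}\le\eta$.

Let $x\notin\Omega$, and let $S=[a,b)$ be a nonempty range satisfying \eqref{eq:level}. Since $\sigma_a>e^{-B}$, Lemma~\ref{lem:select} gives $i$ and $R$ with
\[
fe(P)=fe(U_i)\Psi(R)\quad\text{on }I_{a+1}(x).
\]
Delete the scale $a$ and the scales that Proposition~\ref{prop:models} deletes for $R$. By \eqref{eq:step} and \eqref{eq:size}, each deleted scale in $S$ contributes at most $p^2\lambda$.

The rest of $S$ splits into at most $B^C$ ranges $S'$. For each there is $\varphi\in\Phi$ with
\[
\|fe(P)-\varphi\|_{x,S'}\le e^{-B}\le\lambda.
\]
Together with \eqref{eq:size} this gives $[\varphi]_{I_k(x)}\le(p+1)\lambda$ for $k\in S'$. Lemma~\ref{lem:tree} now yields $V_{S'}\varphi(x)\le\lambda B^C$, and hence the same bound for $fe(P)$. Summing over the ranges and the deleted scales finishes the proof.
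\end{proof}

\subsection{Construction of the models}
\begin{proof}[Proof of Proposition~\ref{prop:models} in degree $s\ge1$]
We assume Proposition~\ref{prop:small} in degree $s$ and Proposition~\ref{prop:models} in degree $s-1$.

\emph{The exceptional set.} Let $B_0=C_0B$, where $C_0\ge3$ is a large constant. For each $f\in\cF$ apply Proposition~\ref{prop:small} with $\lambda=\eta=e^{-B_0}$, and apply Lemma~\ref{lem:select} with parameter $B_0$. The exceptional sets have total measure at most $2e^{B-B_0}\le e^{-B}/2$.

Since $m\le B$, we can fix $C_0$ so large that, for $x$ outside these sets, all $f\in\cF$ and all $P\in\cP_s$,
\begin{equation}\label{eq:unpopular}
\|fe(P)\|_{x,S}\le p^{-m}e^{-B}\qquad\text{if }\sigma_k(f,x,P)\le e^{-B_0}\text{ on }S.
\end{equation}
Here we have also used \eqref{eq:size}.

Let $\cU$ be the union of the lists from Lemma~\ref{lem:select}, so that $|\cU|\le e^{CB}$. Let $\rho\le B^C$ be the integer from that lemma. The family
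\[
\cF'=\Big\{fe\Big(\sum_{j=1}^l\beta_jU_j\Big):f\in\cF,\ 0\le l\le m,\ \beta_j\in\F_p,\ U_j\in\cU\Big\}
\]
has at most $\exp(CB^2)$ members. Apply Proposition~\ref{prop:models} in degree $s-1$ to $\cF'$, with $m'=m(2\rho+1)$. Choose its parameter $B'\le B^C$ large enough for its hypotheses and for $e^{-B'}\le p^{-m}e^{-B}$. Let $\Omega$ be the union of all exceptional sets. Then $|\Omega|\le e^{-B}$.

\emph{The models.} A model $\nu$ is specified by an integer $0\le l\le m$, linearly independent vectors $\alpha_1,\dots,\alpha_l\in\F_p^m$, functions $U_1,\dots,U_l\in\cU$, and one of the $m'$-models $\nu'$ just obtained. To sample $\xi$ from $\nu(y,\cdot)$, first sample $\xi'=(\xi_1',\dots,\xi_m')$ from $\nu'(y,\cdot)$, where $\xi_j'\in\F_p^{2\rho+1}$. Then choose $\xi$ uniformly among the solutions of
\begin{equation}\label{eq:sample}
\alpha_j\cdot\xi=U_j(y)+\Gamma_\rho(\xi_j'),\qquad1\le j\le l.
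\end{equation}
The number of models is at most $(m+1)p^{m^2}|\cU|^m\exp((B')^C)\le\exp(B^C)$.

\emph{The ranges.} Fix $x\notin\Omega$ and $R\in\cP_s^m$. Call $\alpha\in\F_p^m$ \emph{popular} at scale $k$ if
\[
\sigma_k(f,x,\alpha\cdot R)>e^{-B_0}\quad\text{for some }f\in\cF.
\]
Let $W_k$ be the span of the popular vectors. These subspaces increase with $k$, so the scales split into at most $m+1$ ranges on which $W_k$ is constant.

Consider one such range $[a,b)$. Choose a basis $\alpha_1,\dots,\alpha_l$ of $W_a$ consisting of vectors popular at scale $a$. By Lemma~\ref{lem:select} there are $U_j\in\cU$ and $R_j'\in\cP_{s-1}^{2\rho+1}$ with
\begin{equation}\label{eq:basis}
\alpha_j\cdot R=U_j+\Gamma_\rho(R_j')\quad\text{on }I_{a+1}(x),\qquad1\le j\le l.
\end{equation}
Put $R_j'=0$ for $l<j\le m$, and $R'=(R_1',\dots,R_m')$. Delete the scale $a$, and subdivide $[a+1,b)$ according to the statement in degree $s-1$ for the tuple $R'$. Altogether we delete at most $B^C$ scales and obtain at most $B^C$ ranges.

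Let $S$ be one of these ranges and $\nu'$ its model in degree $s-1$. Let $\nu$ be the model specified by $l$, the $\alpha_j$, the $U_j$, and $\nu'$.

\emph{The approximation.} First let $\Psi(\xi)=e(\alpha\cdot\xi)$ be a character.

If $\alpha\notin W_a$, then $\Psi$ has mean zero on the solution set of \eqref{eq:sample}, so $\nu\Psi=0$. Also $\alpha$ is not popular at any scale of $S$. Thus \eqref{eq:unpopular} bounds the left side of \eqref{eq:approx} by $p^{-m}e^{-B}$.

If $\alpha=\sum_j\beta_j\alpha_j$, put $\Psi'(\xi')=e(\sum_j\beta_j\Gamma_\rho(\xi_j'))$. By \eqref{eq:sample} and \eqref{eq:basis},
\[
f\cdot(\Psi(R)-\nu\Psi)=fe\Big(\sum_j\beta_jU_j\Big)\cdot(\Psi'(R')-\nu'\Psi')\quad\text{on }I_{a+1}(x).
\]
The first factor on the right belongs to $\cF'$. So the left side of \eqref{eq:approx} is at most $e^{-B'}\le p^{-m}e^{-B}$.

A general $\Psi$ with $|\Psi|\le1$ is a combination of $p^m$ characters with coefficients of modulus at most $1$. This proves \eqref{eq:approx}.
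\end{proof}

\section{Sparse domination and the full range of exponents}\label{sec:range}
\subsection{Bounded functions}
\begin{proposition}\label{prop:local}
Let $|f|\le1$, $m\ge1$, $0<\lambda,\eta\le1$, and $B=2+m+\log\frac1{\lambda\eta}$. Outside a set of measure at most $\eta$, every $x$ with $\cM f(x)\le\lambda$ satisfies $\cC_mf(x)\le\lambda B^C$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:models} with $s=d$ and $\cF=\{f\}$. Apply Lemma~\ref{lem:onemodel} to each resulting model, with $t\le B^C$ so large that these exceptional sets have total measure at most $e^{-B}$. Altogether we remove measure at most $2e^{-B}\le\eta$.

Let $x$ be a remaining point with $\cM f(x)\le\lambda$, and let $v=\Psi(R)$ with $|\Psi|\le1$. Each deleted scale contributes at most $p\lambda$ to $V(fv)(x)$ by \eqref{eq:step}. Each range contributes at most $e^{-B}+V(f\,\nu\Psi)(x)\le\lambda B^C$. There are at most $B^C$ contributions of each kind.
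\end{proof}

\subsection{The maximal operator}
From now on constants may also depend on $q$. The stopping time argument below is the standard one for martingale transforms; see \cite{Lac}.

\begin{proof}[Proof of Theorem~\ref{thm:carleson}]
We first show that if $\|f\|_q=1$, then
\begin{equation}\label{eq:half}
|\{\cC_mf+\cM f>Cm^C\}|\le1/2.
\end{equation}
Write $f=\sum_{j\ge0}2^jf_j$, where $f_0=f1_{\{|f|\le1\}}$ and $2^jf_j=f1_{\{2^{j-1}<|f|\le2^j\}}$ for $j\ge1$. Then $|f_j|\le1$ and $\|f_j\|_1\le2^{q-jq}$.

Let $\kappa=(q-1)/2$ and $\eta_j=c2^{-\kappa j}$, with $c$ chosen so that $\sum_j\eta_j=1/4$. Put
\[
\lambda_j=\min(1,2^{q-jq}/\eta_j)\approx2^{-(1+\kappa)j}.
\]
By the weak type inequality for $\cM$, we have $\cM f_j\le\lambda_j$ outside a set of measure at most $\eta_j$. After removing another set of measure at most $\eta_j$, Proposition~\ref{prop:local} gives $\cC_mf_j\lesssim\lambda_j(m+j)^C$. Multiplying by $2^j$ and summing proves \eqref{eq:half}.

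An interval $I$ of generation $k$ is a copy of $\F_p^{N-k}$, and polynomials restrict to polynomials on it. Let $\cC_I$ and $\cM_I$ be the operators $\cC_m$ and $\cM$ on this copy. Put $u=Cm^C\av{|f|^q}_I^{1/q}$. By \eqref{eq:half}, the set $E\subseteq I$ where $\cC_If+\cM_If>u$ has measure at most $|I|/2$.

Let $J$ be a maximal interval contained in $E$. Its parent $J'$, of generation $k'$, contains a point outside $E$. For each fixed $v$, the function $V_{[k,k')}(fv)$ is constant on $J'$, so it is at most $u$ there. The scale $k'$ contributes at most $p\av{|f|}_{J'}\le pu$. Hence
\[
\cC_If\le(p+1)u\,1_I+\sum_J1_J\,\cC_Jf.
\]
Iterating from $I=X$ proves \eqref{eq:sparse}.

Finally, use \eqref{eq:sparse} with an exponent $1<\tilde q<q$. For $g\ge0$, sparseness gives
\[
\int g\,\cC_mf\lesssim m^C\int\big(\cM|f|^{\tilde q}\big)^{1/\tilde q}\,\cM g\lesssim m^C\|f\|_q\|g\|_{q'}.\qedhere
\]
\end{proof}

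\subsection{The simplex form}
\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Fix $z=(x_2,\dots,x_n)$ and put $x=-x_0-x_2-\dots-x_n$. At each generation $k$, exactly one tuple in \eqref{eq:model} has $x_i\in I_i$ for all $i\ne1$. It has $I_1=I_k(x)$, it is determined by $I_1$ and $z$, and
\[
\prod_{i=0}^nh_{I_i,c}(x_i)=\overline{h_{I_1,-c}(x_1)}\,h_{I_1,-c}(x).
\]
Write $F_2\cdots F_n=F_2^*\cdots F_n^*\,v_{x,z}(x_1)$, where $|v_{x,z}|\le1$ and $v_{x,z}$ has complexity at most $m$. Put $G=F_1F_2^*\cdots F_n^*$, which does not depend on $x_1$. Then
\[
\Lambda^\epsilon(F_0,\dots,F_n)=\iint G\sum_kD_k^z\big(F_0(\cdot,z)v_{x,z}\big)(x)\,dx\,dz,
\]
where $D_k^z$ is the operator $D_k$ with coefficients depending on $z$. Theorem~\ref{thm:carleson} with $r=3$ and $q=q_0$ holds uniformly in these coefficients. It bounds the last display by a constant times $m^C\|F_0\|_{q_0}\|G\|_{q_0'}$. H\"older's inequality for $G$ completes the proof.
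\end{proof}

\appendix
\section{Special cases}
\subsection{The operator encoded by the conjecture}\label{app:enc}
The following is the Cantor group version of an observation in \cite{KTZ}. Let $n=d+1$, and let $x\mapsto P_x\in\cP_d$ be arbitrary. Put $x=-x_0$ and $y=x_1+\dots+x_n$.

Every monomial in the expansion of $P_x(y)$ omits one of $x_1,\dots,x_n$. Given $f$ and $g$, we can therefore choose $F_0=f(y)$, and $F_1,\dots,F_n$ of modulus $|g(x)|^{1/n}$, whose total product is $g(x)f(y)e(P_x(y))$. With $\epsilon_{\vec I,c}=\epsilon_{-I_0,-c}$ we obtain
\[
\Lambda^\epsilon(F_0,\dots,F_n)=\int g(x)\sum_kD_k(fe(P_x))(x)\,dx.
\]
Thus any proof of the conjectured bounds for \eqref{eq:model} must bound the maximal modulation by all of $\cP_d$.

\subsection{Multilinear Hilbert transforms}
Let $a_2,\dots,a_l\in\F_p$. The Cantor group model of the $l$-linear Hilbert transform with slopes $1,a_2,\dots,a_l$ is
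\[
T(f_1,\dots,f_l)(x)=\sum_kD_k(f_1v_x)(x),\qquad v_x(y)=\prod_{i=2}^lf_i(x+a_i(y-x)).
\]
If $f_2,\dots,f_l$ have complexity at most $m$, then $v_x$ has complexity at most $lm$. For $1<q<\infty$, Theorem~\ref{thm:carleson} gives
\[
\|T(f_1,\dots,f_l)\|_q\lesssim(lm)^C\|f_1\|_q\prod_{i=2}^l\|f_i\|_\infty.
\]

\subsection{A Wiener--Wintner theorem}
Let $G=\bigoplus_{j\ge1}\F_p$ act on a probability space by measure-preserving maps $T^t$, and let $G_k$ be the span of the first $k$ basis vectors. For a polynomial $P\colon G\to\F_p$ of degree at most $d$ put
\[
A_k^Pf(\omega)=|G_k|^{-1}\sum_{t\in G_k}f(T^t\omega)e(P(t)).
\]
For $1<q<\infty$, the supremum over all $P$ of the $r$-variation of $(A_k^Pf)_k$ has $L^q$ norm $O(\|f\|_q)$. In particular, outside a single null set the averages converge for all $P$.

To prove this, take all $\epsilon_{I,c}=1$, so that $D_k=\E_{k+1}-\E_k$. Identify $G_N$ with $X$ so that the cosets of $G_k$ are the intervals of generation $N-k$. With $\varphi(y)=f(T^y\omega)$ we have
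\[
A_k^Pf(T^x\omega)=\av{\varphi\,e(P(\cdot-x))}_{x+G_k}.
\]
Apply Theorem~\ref{thm:carleson} to $\varphi$, integrate in $\omega$, and let $N\to\infty$.

\section{Growth of the constants}\label{app:growth}
\subsection{Dependence on the complexity}
Let $N=m$, so that every function has complexity at most $m$. Take $f=1$ and $\epsilon_{I,c}=(-1)^k$ at generation $k$. For fixed $x$ let $v(y)=(-1)^j$, where $j$ is the number of leading digits on which $y$ agrees with $x$.

The numbers $b_k=(-1)^k\E_kv(x)$ satisfy $b_N=1$ and $b_k=1-(1+b_{k+1})/p$, so they lie in $[0,1]$. Therefore
\[
-D_kv(x)=b_k+b_{k+1}=(1-1/p)(1+b_{k+1})\ge1/2.
\]
It follows that $\cC_m1\ge m/2$ everywhere.

\subsection{Dependence on the dimension}
For general functions, the constant for the dyadic form must grow exponentially in $n$. The example is a nonclassical polynomial in the sense of \cite{TZ}. Let $p=2$ and $\zeta=\exp(2\pi i/2^n)$, and let $|t|$ be the number of nonzero digits of $t=x_0+\dots+x_n$.

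As an integer, the sum modulo $2$ of bits $b_0,\dots,b_n$ equals
\[
\sum_{\emptyset\ne A\subseteq\{0,\dots,n\}}(-2)^{|A|-1}\prod_{i\in A}b_i.
\]
The only term involving all the bits is divisible by $2^n$. Hence $\zeta^{|t|}=F_0\cdots F_n$ with unimodular functions $F_i$ independent of $x_i$.

With all coefficients equal to $1$, generation $k$ contributes $\frac{1-\zeta}2\big(\frac{1+\zeta}2\big)^{N-k-1}$ to \eqref{eq:model}. Choose the coefficients to align these numbers and let $N\to\infty$. Any bound for general functions that is uniform in $N$ must then have constant at least
\[
\frac{\sin(\pi/2^n)}{1-\cos(\pi/2^n)}=\cot\frac{\pi}{2^{n+1}}\sim\frac{2^{n+1}}{\pi}.
\]

\end{document}
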